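\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OS}{\Omega_{\mathcal S}}
\newcommand{\minor}[1]{\det\nolimits_{#1}}

\title{The Alesker--Fourier transform via Schwartz forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
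\subjclass[2020]{52B45, 52A39, 42B10}

\begin{document}

\begin{abstract}
Faifman and Wannerer derived the Alesker--Fourier transform and its functorial properties, including the compatibility with exterior products conjectured by Alesker, from the Fourier transform of homogeneous currents. We give a shorter and more elementary proof of their results. Smooth valuations are represented by differential forms with Schwartz coefficients, and the Fourier transform is applied to each coefficient. The argument rests on one Parseval identity, which is proved by integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Alesker--Fourier transform}

Write $\K(V)$ for the set of convex bodies in a real vector space $V$ of dimension $n$. The space $\Val(V)$ consists of the continuous, translation-invariant functions $\phi\colon\K(V)\to\C$ such that
\[\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)\]
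if $K\cup L$ is convex. Such a valuation is \emph{smooth} if
\begin{equation}\label{eq:smooth}
\phi(K)=c\vol(K)+\int_{\nc(K)}\beta ,
\end{equation}
where $c\in\C$, $\nc(K)$ is the normal cycle, and $\beta$ is a smooth translation-invariant $(n-1)$-form on the sphere bundle of $V$. The space $\Val^\infty(V)$ of smooth valuations carries the Alesker product \cite{A:Product} and the Bernig--Fu convolution \cite{BFu}. Using the representation theory of $\GL(V)$, Alesker \cite{A:Fourier} constructed an isomorphism
\[\FF\colon\Val^\infty(V)\to\Val^\infty(V^*)\otimes\Dens(V)\]
that turns the first operation into the second.

Faifman and Wannerer \cite{FW} explained $\FF$ in terms of classical Fourier analysis. They attach to a smooth or generalized valuation $u$ a $0$-homogeneous current $\tau(u)$ on $V^*$, and they define a Fourier transform $\FC^0$ of such currents. Both notions are recalled in Section~\ref{sec:existence}. Their main result \cite[Theorems 1.2, 1.4, 1.5]{FW} has three parts: $\FC^0$ induces a transform of smooth valuations, this transform has seven functorial properties, and it equals $\FF$.

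\subsection{Our results}

We reprove all three parts. The currents $\tau(u)$ are singular at the origin, and much of the work in \cite{FW} goes into characterizing them, restricting them and pushing them forward. We work with test forms instead, so that none of these steps is needed.

Every vector space will be given an inner product and an orientation. Thus $V=V^*=\R^n$ and $\Dens(V)=\C$, and the dual $g^\vee$ of a linear map $g$ is its transpose. Let $\OS(V)$ be the space of differential forms
\[\omega=\sum_{I,J}f_{IJ}(\xi)\,dx_I\wedge d\xi_J\]
on $V\times V^*$ whose coefficients are Schwartz functions of $\xi$ alone. Let $p_K$ be the nearest point map of $K\in\K(V)$. The \emph{conic normal cycle} $N(K)\subset V\times V^*$ is parametrized and oriented by the Lipschitz map
\begin{equation}\label{eq:param}
V\ni w\mapsto (p_K(w),\,w-p_K(w)).
\end{equation}
We put
\[[\omega](K)=\int_{N(K)}\omega ,\]
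where only the part of $\omega$ of degree $n$ contributes. The valuations $[\omega]$ are exactly the smooth ones (Lemma~\ref{lem:basic}).

\begin{Definition}
The Fourier transform of $\omega\in\OS(V)$ is obtained by transforming the coefficients and exchanging $dx$ with $d\xi$:
\[\widehat\omega=\sum_{I,J}\widehat{f_{IJ}}(\xi)\,d\xi_I\wedge dx_J,\qquad \widehat f(\xi)=\int e^{2\pi\mathbf i\langle\xi,\xi'\rangle}f(\xi')\,d\xi' .\]
\end{Definition}

A valuation is represented by many forms. The first theorem says that the choice does not matter, and that the resulting operator is the one defined in \cite{FW}.

\begin{Theorem}\label{thm:existence}
The rule $\FC[\omega]=[\widehat\omega]$ defines a continuous operator on $\Val^\infty(V)$, which has a weakly continuous extension to the space $\Val^{-\infty}(V)$ of generalized valuations. The map $\tau$ is injective, and
\[\tau(\FC u)=\FC^0\tau(u),\qquad u\in\Val^{-\infty}(V).\]
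In particular, if $\phi$ is smooth, then exactly one smooth valuation has $\FC^0\tau(\phi)$ as its current.
\end{Theorem}

\begin{Theorem}\label{thm:properties}
The following hold for smooth valuations $\phi,\psi$ and generalized valuations $u$ on the appropriate spaces.
\begin{enumerate}
\item $\FC(g^*u)=(g^\vee)_*\FC u$ for $g\in\GL(V)$.
\item $\FC\FC u=(-\id)^*u$.
\item $\FC(i^*\phi)=(i^\vee)_*\FC\phi$ for every injective linear map $i$.
\item $\FC(\phi\boxtimes\psi)=\FC\phi\boxtimes\FC\psi$.
\item $\FC(\phi\cdot\psi)=\FC\phi*\FC\psi$.
\item $\langle\FC u,\phi\rangle=\langle u,\FC\phi\rangle$.
\item $\FC(p^*u)=(p^\vee)_*\FC u$ for every surjective linear map $p$.
\end{enumerate}
\end{Theorem}

The first property says that $\FC$, viewed as a map $\Val^\infty(V)\to\Val^\infty(V^*)\otimes\Dens(V)$, is $\GL(V)$-equivariant. Hence it does not depend on the inner product or the orientation.

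\begin{Theorem}\label{thm:equal}
The operator $\FC$ is Alesker's transform $\FF$.
\end{Theorem}

The heart of the proof is the identity
\[\langle[\widehat\omega],[\eta]\rangle=\langle[\omega],[\widehat\eta]\rangle\]
for the Poincar\'e pairing. Linear algebra reduces it to one special case, in which the pairing is given by an explicit second order differential operator. The identity shows at once that $\FC$ is well defined and self-adjoint. Property (4) then comes from $N(A\times B)=N(A)\times N(B)$, and (3) and (5) follow by letting $g$ degenerate in (1).

\subsection{Relation to other work}

The theorems, apart from the formula $\FC[\omega]=[\widehat\omega]$, are those of Faifman and Wannerer. So is the idea of transforming forms in the variable $\xi$, and our construction is the transpose of theirs. For $\FF$, properties (1), (2), (3) and (5) are due to Alesker \cite{A:Fourier}, and (6) is attributed in \cite{FW} to Faifman's thesis.

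From \cite{FW} we take only the definitions of $\tau$ and $\FC^0$. We do not need the following ingredients of the proof given there: the description of valuations by currents from \cite{AB}, the formulas for the currents of pullbacks, pushforwards and exterior products, Gray's symmetry theorem for double forms, the regularity of Fourier transforms of homogeneous distributions, and wave front sets. The irreducibility theorem \cite{A:Irr} underlies Alesker's definitions of the product and of $\FF$, but our arguments do not invoke it, even for Theorem~\ref{thm:equal}.

Several of our tools have appeared before. Alesker built valuations from the conic normal cycle in \cite{A:Manifolds}, and from Monge--Amp\`ere operators applied to support functions in \cite{A:MA}. The linear algebra in Lemma~\ref{lem:span} is a variant of Knoerr's description of such operators \cite{K:MA}. Corollary~\ref{cor:mixed} is due to Knoerr \cite{K:Mixed} and, independently, van Handel; here it is a by-product. The transform of the valuations $\W_f$ of Section~\ref{sec:wills} was known in a different form from Bernig and Hug \cite{BH} and from Dorrek and Schuster \cite{DS}, who related it to the classical Fourier transform. Finally, $\FF$ is also identified by reduction to the plane in \cite{KW} and \cite{FW}.

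\section{Preliminaries}

Let $h_K$ be the support function of $K$, and let $\K^\infty(V)\subset\K(V)$ be the dense set of bodies with smooth, positively curved boundary. We write $\phi_k$ for the $k$-homogeneous component of $\phi\in\Val(V)$, and $\chi$ for the Euler characteristic. See \cite{Schneider} for background on convex bodies. For $A\in\K(V)$ put
\[\mu_A(K)=\vol(K+A).\]
This valuation is smooth if $A\in\K^\infty(V)$. The space $\Val^\infty(V)$ has the Fr\'echet topology of a quotient of the space of pairs $(c,\beta)$ in \eqref{eq:smooth}.

We recall the operations that appear in Theorem~\ref{thm:properties}; see \cite{A:Product,BFu} and \cite[Section 3]{A:Fourier}. The exterior product is the bilinear map $\Val^\infty(V)\times\Val^\infty(W)\to\Val(V\times W)$ with
\begin{equation}\label{eq:box}
\mu_A\boxtimes\mu_B=\mu_{A\times B},\qquad A\in\K^\infty(V),\ B\in\K^\infty(W).
\end{equation}
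A linear map $g\colon V\to W$ induces linear maps $g^*\colon\Val(W)\to\Val(V)$ and $g_*\colon\Val(V)\to\Val(W)$ with
\begin{equation}\label{eq:push}
(g^*\phi)(K)=\phi(gK),\qquad g_*\mu_A=\mu_{gA}\quad(A\in\K(V)).
\end{equation}
If $g$ is invertible, then $g_*=|\det g|\,(g^{-1})^*$. If $i$ is injective and $p$ is surjective, then $i^*$ and $p_*$ restrict to continuous maps between the spaces of smooth valuations. With $\Delta\colon V\to V\times V$ the diagonal, the product and the convolution of smooth valuations are the smooth valuations
\[\phi\cdot\psi=\Delta^*(\phi\boxtimes\psi),\qquad\phi*\psi=(\Delta^\vee)_*(\phi\boxtimes\psi).\]
In particular $\mu_A*\mu_B=\mu_{A+B}$, and $\vol$ is the unit for convolution.

The Poincar\'e pairing on $\Val^\infty(V)$ is defined by $(\phi\cdot\psi)_n=\langle\phi,\psi\rangle\vol$. It is symmetric, and it pairs degree $k$ only with degree $n-k$. The space $\Val^{-\infty}(V)$ is the dual of $\Val^\infty(V)$, with the weak topology. The pairing extends to an embedding $\Val(V)\subset\Val^{-\infty}(V)$, for which
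\begin{equation}\label{eq:pairing}
\langle\phi,\mu_A\rangle=\phi(-A),\qquad\phi\in\Val(V),\ A\in\K^\infty(V);
\end{equation}
see \cite[Appendix]{A:Fourier} and \cite{BFa}. By \eqref{eq:pairing} the pairing is non-degenerate, so $\Val^\infty(V)$ is weakly dense in $\Val^{-\infty}(V)$. The maps $p^*$ and $i_*$ extend to generalized valuations as the transposes of $p_*$ and $i^*$.

\section{Schwartz forms and smooth valuations}

\subsection{The valuation of a Schwartz form}

The cycle $N(K)$ is the union of $K\times\{0\}$ and the cone over $\nc(K)$. If $K\in\K^\infty(V)$, this cone is the graph $\{x=\nabla h_K(\xi),\ \xi\ne0\}$. On it $w=\xi+\nabla h_K(\xi)$ has positive Jacobian, so the coordinates $\xi$ are positively oriented. All tangent spaces to these two pieces are Lagrangian.

For $I\subset\{1,\dots,n\}$ define the sign $\epsilon_I$ by $d\xi_I\wedge d\xi_{I^c}=\epsilon_I\,d\xi$, where $d\xi=d\xi_1\wedge\dots\wedge d\xi_n$. The forms
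\[\kappa_{IJ}=\epsilon_J\,dx_I\wedge d\xi_{J^c},\qquad|I|=|J|,\]
are a basis of the constant $n$-forms. The restriction of $\kappa_{IJ}$ to a subspace $\{x=X\xi\}$ is $\minor{IJ}X\,d\xi$, where $\minor{IJ}X$ is the minor with rows $I$ and columns $J$, and the empty minor is $1$. Since $\det\nabla^2h_K=0$ away from the origin, for $K\in\K^\infty(V)$ we get
\begin{equation}\label{eq:minors}
[f\kappa_{IJ}](K)=\begin{cases}\int f\,\minor{IJ}\nabla^2h_K\,d\xi,&|I|<n,\\ f(0)\vol(K),&|I|=n.\end{cases}
\end{equation}
Thus $[f\kappa_{IJ}]$ is homogeneous of degree $|I|$. Directly from the definition,
\begin{equation}\label{eq:swap}
\widehat{f\kappa_{IJ}}=\epsilon_I\epsilon_J\,\widehat f\,\kappa_{J^cI^c}.
\end{equation}

For $g\in\GL(V)$ put $g'=(g^\vee)^{-1}$. Let $\omega^g$ be $\sgn\det g$ times the pullback of $\omega$ under $(x,\xi)\mapsto(gx,g'\xi)$.

\begin{Lemma}\label{lem:basic}
The map $\omega\mapsto[\omega]$ is a continuous open surjection $\OS(V)\to\Val^\infty(V)$. For $\omega\in\OS(V)$, $\eta\in\OS(W)$, $g\in\GL(V)$, $A\in\K(V)$ and $B\in\K(W)$,
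\begin{gather}
[\omega\wedge\eta](A\times B)=[\omega](A)\,[\eta](B),\label{eq:product}\\
[\omega^g]=g^*[\omega],\qquad[\widehat{\omega^g}]=(g^\vee)_*[\widehat\omega].\label{eq:equiv}
\end{gather}
\end{Lemma}

\begin{proof}
Integrating $\omega$ along the rays of the cone puts $[\omega]$ in the form \eqref{eq:smooth}, with $(c,\beta)$ depending continuously on $\omega$. Conversely, let $\pi(x,\xi)=(x,\xi/|\xi|)$ and let $\rho\in C_c^\infty(0,\infty)$ have integral $1$. Then $\rho(|\xi|)\,d|\xi|\wedge\pi^*\beta$ represents $\int_{\nc(K)}\beta$, and $\vol$ is represented by \eqref{eq:minors}. So the map is onto, and it is open by the open mapping theorem.

The parametrization \eqref{eq:param} for $A\times B$ is the product of those for $A$ and $B$, so \eqref{eq:product} is Fubini's theorem.

For $K\in\K^\infty(V)$, the map $(x,\xi)\mapsto(gx,g'\xi)$ carries $N(K)$ to $N(gK)$ and multiplies the orientation of both pieces by $\sgn\det g$. This gives the first identity in \eqref{eq:equiv}. The Fourier transform of $f\circ g'$ is $|\det g|\,\widehat f\circ g$. Hence $\widehat{\omega^g}=|\det g|\,(\widehat\omega)^{g'}$, which gives the second.
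\end{proof}

\subsection{Weighted Wills functionals}\label{sec:wills}

Put
\[\kappa=\bigwedge_{j=1}^n(dx_j+d\xi_j)=\sum_I\kappa_{II},\qquad\W_f=[f\kappa].\]
Then $\widehat{f\kappa}=\widehat f\kappa$, and by \eqref{eq:param}
\begin{equation}\label{eq:wills}
\W_f(K)=\int_Vf(w-p_K(w))\,dw.
\end{equation}
By \eqref{eq:minors}, $(\W_f)_0=\widehat f(0)\chi$ and $(\W_f)_n=f(0)\vol$. We now show that the linear images of these valuations span $\Val^\infty(V)$. Call $\omega$ \emph{negligible} if $[\omega]=[\widehat\omega]=0$.

\begin{Lemma}\label{lem:span}
Every $\omega\in\OS(V)$ is the sum of a negligible form and finitely many forms $(f\kappa)^g$, with $f$ a Schwartz function and $g\in\GL(V)$.
\end{Lemma}

\begin{proof}
Forms of degree other than $n$ are negligible, so let $\omega=f\lambda$ with $\lambda$ a real constant $n$-form. For a symmetric matrix $X$, let $m(X)$ be the vector of all its minors, and let $Y$ be the span of all the $m(X)$. The restriction of $\lambda$ to $\{x=X\xi\}$ is $(b\cdot m(X))\,d\xi$ for a fixed vector $b$. After an orthogonal projection we may assume $b\in Y$.

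With $Q=g^\vee g$ we have
\begin{equation}\label{eq:kappaQ}
|\det g|\,\kappa^g=\bigwedge_{j=1}^n\big((Q\,dx)_j+d\xi_j\big).
\end{equation}
This form restricts to $\det(1+QX)\,d\xi$, which equals $(m(Q)\cdot m(X))\,d\xi$ by the Cauchy--Binet formula. The positive definite $Q$ form an open set of symmetric matrices and $m$ is polynomial, so the vectors $m(Q)$ span $Y$.

It follows that $\lambda$ differs from a linear combination of forms $\kappa^g$ by a form $\lambda_0$ that vanishes on all subspaces $\{x=X\xi\}$ with $X$ symmetric. These are dense among the Lagrangian subspaces, so $\lambda_0$ vanishes on every Lagrangian subspace. This property survives the exchange of $x$ and $\xi$. Hence $[f\lambda_0]$ and $[\widehat{f\lambda_0}]$ vanish on $\K^\infty(V)$, and $f\lambda_0$ is negligible.
\end{proof}

For $1\le k\le n$ and $\xi\ne0$ put
\[M_kf(\xi)=\int_0^\infty f(t\xi)\,t^{k-1}dt.\]
This function is smooth and homogeneous of degree $-k$.

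\begin{Lemma}\label{lem:variation}
Let $f$ be real and $1\le k\le n$. For small $|s|$, let $B_s\in\K^\infty(V)$ be the body with support function $|\xi|+s|\xi|^{k+1}M_kf(\xi)$. Then
\[(\W_f)_{n-k}=\frac d{ds}\Big|_{s=0}(\mu_{B_s})_{n-k}.\]
\end{Lemma}

\begin{proof}
Let $K\in\K^\infty(V)$ and let $e_j$ be the sum of the principal $j\times j$ minors of $\nabla^2h_K$. It is homogeneous of degree $-j$ in $\xi$, so \eqref{eq:minors} and polar coordinates give
\begin{equation}\label{eq:polar}
(\W_f)_{n-k}(K)=\int_{S^{n-1}}M_kf\cdot e_{n-k}.
\end{equation}
The surface area measure of $K+B_0$ has density $\sum_je_j$. By the formula for the first variation of volume,
\[\frac d{ds}\Big|_{s=0}\vol(K+B_s)=\int_{S^{n-1}}M_kf\cdot\sum_je_j .\]
Now take the part of degree $n-k$ in $K$.
\end{proof}

\begin{Corollary}\label{cor:mixed}
The space $\Val^\infty(V)$ is the linear span of the $\mu_B$ with $B\in\K^\infty(V)$. Moreover,
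\begin{equation}\label{eq:eval}
\langle\mu_A,\phi\rangle=\phi(-A),\qquad A\in\K(V),\ \phi\in\Val^\infty(V).
\end{equation}
\end{Corollary}

\begin{proof}
By the multilinearity of mixed volumes, $\mu_{tB_s}$ is a polynomial in $(s,t)$ for $t>0$ and small $|s|$. Its coefficients are linear combinations of its values, and among them are $\vol$ and $(\W_f)_{n-k}$. So the span contains every $\W_f$. Being $\GL(V)$-invariant, it equals $\Val^\infty(V)$ by Lemmas~\ref{lem:basic} and~\ref{lem:span}. For $\phi=\mu_B$, both sides of \eqref{eq:eval} equal $\vol(A+(-B))$.
\end{proof}

\section{Fourier transform of Schwartz forms}

\subsection{A Parseval identity}

For $0<k<n$ and Schwartz functions $q,f$, put
\[T_k(q,f)=\int M_kq(-\xi)f(\xi)\,d\xi=\int_0^\infty t^{k-1}\int q(-t\xi)f(\xi)\,d\xi\,dt .\]
These integrals converge absolutely, because $M_k|q|\le C|\xi|^{-k}$. For $I\subset\{1,\dots,n\}$ let
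\[E_I=\sum_{i\in I}\xi_i\partial_i,\qquad L_I=\Big(\sum_{j\notin I}\xi_j^2\Big)\Big(\sum_{i\in I}\partial_i^2\Big)+E_I^2-E_I .\]

\begin{Lemma}\label{lem:formula}
If $0<k=|I|<n$, then $\langle[f\kappa_{II}],\W_q\rangle=T_k(q,L_If)$.
\end{Lemma}

\begin{proof}
We may assume that $q$ is real. Let $B_s$ be the bodies that Lemma~\ref{lem:variation} associates with $q$. Then $h_{-B_s}=|\xi|+s\gamma$, where $\gamma(\xi)=|\xi|^{k+1}M_kq(-\xi)$. Since $[f\kappa_{II}]$ has degree $k$, that lemma together with \eqref{eq:pairing} and \eqref{eq:minors} gives
\[\langle[f\kappa_{II}],\W_q\rangle=\frac d{ds}\Big|_{s=0}[f\kappa_{II}](-B_s)=\int f\sum_{i,j\in I}C_{ij}\,\partial_i\partial_j\gamma\;d\xi,\]
where $(C_{ij})$ is the cofactor matrix of $(\partial_i\partial_j|\xi|)_{i,j\in I}$.

Write $y=(\xi_i)_{i\in I}$ and $z=(\xi_j)_{j\notin I}$. The matrix $(\partial_i\partial_j|\xi|)_{i,j\in I}$ has the eigenvalue $|z|^2/|\xi|^3$ on $y$ and the eigenvalue $1/|\xi|$ on $y^\perp$. Hence
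\[C_{ij}=|\xi|^{-k-1}\big(|z|^2\delta_{ij}+\xi_i\xi_j\big),\qquad\text{and so}\qquad\sum_{i\in I}\partial_iC_{ij}=0.\]
For fixed $z\ne0$ all functions involved are smooth in $y$, and $f$ decays rapidly. Integrating by parts twice in $y$, we obtain
\[\int\gamma\sum_{i,j\in I}C_{ij}\,\partial_i\partial_jf\;d\xi=\int M_kq(-\xi)\Big(|z|^2\sum_{i\in I}\partial_i^2f+\sum_{i,j\in I}\xi_i\xi_j\partial_i\partial_jf\Big)d\xi .\]
Fubini's theorem applies because the integrands are $O(|\xi|^{-k})$ near the origin. The expression in parentheses is $L_If$.
\end{proof}

\begin{Proposition}\label{prop:parseval}
For all $\omega,\eta\in\OS(V)$,
\[\langle[\widehat\omega],[\eta]\rangle=\langle[\omega],[\widehat\eta]\rangle .\]
\end{Proposition}

\begin{proof}
Both sides vanish if one of the forms is negligible. By \eqref{eq:equiv}, and because $g^*$ and $g_*$ are transposes, the identity for the pair $(\omega,\eta^g)$ is the same as the identity for $(\omega^{g^\vee},\eta)$. By Lemma~\ref{lem:span} we may therefore assume first that $\eta=q\kappa$, and then that $\omega$ is a Schwartz function $f$ times a form \eqref{eq:kappaQ}. In a positively oriented orthonormal eigenbasis of $Q$, the form \eqref{eq:kappaQ} is a linear combination of the $\kappa_{II}$, while $\kappa$ keeps its shape. By \eqref{eq:swap}, it remains to prove
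\begin{equation}\label{eq:goal}
\langle[\widehat f\kappa_{JJ}],\W_q\rangle=\langle[f\kappa_{II}],\W_{\widehat q}\rangle,\qquad J=I^c.
\end{equation}

Let $k=|I|$. For $k=0$ both sides equal $\widehat f(0)\widehat q(0)$, and for $k=n$ both equal $f(0)q(0)$. Suppose $0<k<n$, and put $E=E_I+E_J$. For every Schwartz function $F$,
\begin{equation}\label{eq:T}
T_k(\widehat q,F)=T_{n-k}(q,\widehat F),\qquad T_{n-k}(q,(E+k)F)=0.
\end{equation}
The first identity follows from $\int\widehat q(-t\xi)F(\xi)\,d\xi=t^{-n}\int q(-\xi/t)\widehat F(\xi)\,d\xi$ and the substitution $t\mapsto1/t$. For the second, note that $M_{n-k}q$ has degree $k-n$. So $T_{n-k}(q,r^kF(r\,\cdot))$ does not depend on $r>0$, and we differentiate at $r=1$.

The Fourier transform turns $\xi_j^2\partial_i^2$ into $\xi_i^2\partial_j^2$ for $i\ne j$, and it turns $E_I$ into
\[-E_I-k=E_J-(E+k).\]
As $E$ commutes with $E_J$, it follows that $\widehat{L_If}=L_J\widehat f+(E+k)F$ for some Schwartz function $F$. Now \eqref{eq:T} gives
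\[T_k(\widehat q,L_If)=T_{n-k}(q,\widehat{L_If})=T_{n-k}(q,L_J\widehat f),\]
which is \eqref{eq:goal} by Lemma~\ref{lem:formula}.
\end{proof}

\subsection{Existence of the transform on valuations}\label{sec:existence}

We first write the definitions of \cite{FW} in coordinates. A current is a form in $dx$ and $d\xi$ whose coefficients are tempered distributions in $\xi$. (In \cite{FW} the factors $dx_I$ are regarded as the values of a form on $V^*$.) If $\phi$ is $k$-homogeneous and given by \eqref{eq:smooth}, then
\[\tau(\phi)=\phi(\{0\})\,\delta_0\,d\xi+(-1)^{n-k}\pi^*\sigma^*D\beta+c\,dx .\]
Here $\sigma(x,\xi)=(x,-\xi)$, and $\pi$ is the radial projection, so the middle term has locally integrable coefficients. The operator $D$ is the Rumin differential. By its definition, $D\beta=d\beta$ whenever $\alpha\wedge d\beta=0$, where $\alpha=\sum_j\xi_j\,dx_j$. The map $\tau$ is linear, and on generalized valuations it is the weakly continuous extension, given by duality in \cite[Section 4.1]{FW}. The operator $\FC^0$ transforms the coefficients and applies the Hodge star to both factors:
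\[\FC^0(v\,dx_I\wedge d\xi_J)=\epsilon_I\epsilon_J\,\widehat v\,dx_{I^c}\wedge d\xi_{J^c}.\]

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
If $[\omega]=0$, then by Proposition~\ref{prop:parseval} $[\widehat\omega]$ pairs to zero with every smooth valuation, so $[\widehat\omega]=0$. Thus $\FC$ is well defined, and it is continuous by Lemma~\ref{lem:basic}. By the same proposition, the transpose of $\FC$ extends $\FC$ to $\Val^{-\infty}(V)$.

It remains to translate this into the language of currents. For $u\in\Val^{-\infty}(V)$ and $|I|=|J|$, define tempered distributions by
\[u_{IJ}(f)=\langle u,[f\kappa_{IJ}]\rangle .\]
They determine $u$, by Lemma~\ref{lem:basic}. Since Hessians are symmetric, \eqref{eq:minors} gives $u_{IJ}=u_{JI}$. We claim that
\begin{equation}\label{eq:tau}
\tau(u)=\sum_{|I|=|J|}\epsilon_{I^c}\,u_{IJ}\,dx_{I^c}\wedge d\xi_J .
\end{equation}
By weak density and Corollary~\ref{cor:mixed}, it suffices to take $u=\mu_A$, where $A\in\K^\infty(V)$ has the origin in its interior.

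The Rumin differential in this case is known from \cite{BFu}, and we recall the computation. The map $\Phi(t,x,\xi)=x+t\nabla h_A(\xi)$ parametrizes $(K+A)\setminus K$ by $(0,1]\times\nc(K)$. So $\mu_A$ is given by \eqref{eq:smooth} with $c=1$ and $\beta=\int_0^1\iota_{\partial_t}\Phi^*(dx)\,dt$. By the homotopy formula,
\[dx+d\beta=\bigwedge_jd(x_j+\partial_jh_A).\]
Since $\nabla h_A$ is $0$-homogeneous, $\alpha=\sum_j\xi_j\,d(x_j+\partial_jh_A)$. Hence $\alpha\wedge d\beta=0$ and $D\beta=d\beta$. Using $\sigma^*\partial_jh_A=-\partial_jh_{-A}$, we get
\[\tau(\mu_A)=\vol(A)\,\delta_0\,d\xi+\bigwedge_jd(x_j+\partial_jh_{-A}).\]
On the other hand, by \eqref{eq:eval} and \eqref{eq:minors}, $u_{IJ}$ equals $\minor{IJ}\nabla^2h_{-A}$ for $|I|<n$ and $\vol(A)\delta_0$ for $|I|=n$. Expanding the wedge product gives \eqref{eq:tau}.

By \eqref{eq:tau}, $\tau$ is injective. From \eqref{eq:swap} and $u_{IJ}=u_{JI}$ we obtain $(\FC u)_{I^cJ^c}=\epsilon_I\epsilon_J\,\widehat{u_{IJ}}$. Therefore
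\[\tau(\FC u)=\sum_{|I|=|J|}\epsilon_J\,\widehat{u_{IJ}}\,dx_I\wedge d\xi_{J^c}=\FC^0\tau(u).\qedhere\]
\end{proof}

\section{The transform of translation-invariant valuations}

By \eqref{eq:minors} and \eqref{eq:swap}, $\FC$ maps degree $k$ to degree $n-k$, and $\FC\chi=\vol$. Moreover $\FC\W_f=\W_{\widehat f}$.

\subsection{Functorial properties}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
Property (6) was obtained in the proof of Theorem~\ref{thm:existence}.

\smallskip
\emph{Properties} (1) \emph{and} (2). For smooth valuations, the first is \eqref{eq:equiv}. The second is Fourier inversion, since transforming an $n$-form $\omega$ twice gives $\omega^{-\id}$. Both pass to generalized valuations by weak continuity.

\smallskip
\emph{Property} (4). For $\phi\in\Val^\infty(V)$, $\psi\in\Val^\infty(W)$, $\omega\in\OS(V)$ and $\eta\in\OS(W)$ we have
\[\langle\phi\boxtimes\psi,[\omega\wedge\eta]\rangle=\langle\phi,[\omega]\rangle\,\langle\psi,[\eta]\rangle .\]
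Indeed, by Corollary~\ref{cor:mixed} we may take $\phi=\mu_{-A}$ and $\psi=\mu_{-B}$. Then \eqref{eq:box} and \eqref{eq:eval} turn the claim into \eqref{eq:product}. Since $\widehat{\omega\wedge\eta}=\widehat\omega\wedge\widehat\eta$, it follows that
\begin{align*}
\langle\FC(\phi\boxtimes\psi),[\omega\wedge\eta]\rangle&=\langle\phi,[\widehat\omega]\rangle\,\langle\psi,[\widehat\eta]\rangle\\
&=\langle\FC\phi,[\omega]\rangle\,\langle\FC\psi,[\eta]\rangle=\langle\FC\phi\boxtimes\FC\psi,[\omega\wedge\eta]\rangle .
\end{align*}
The forms $\omega\wedge\eta$ span a dense subspace of $\OS(V\times W)$, so Lemma~\ref{lem:basic} finishes the argument.

\smallskip
\emph{Properties} (3) \emph{and} (5). Let $\M(W)$ be the linear span of all $\mu_A$ with $A\in\K(W)$. We prove the following statement.
\begin{quote}
If $\zeta$ and $\FC\zeta$ lie in $\M(W)$, $i\colon V\to W$ is injective, and $i^*\zeta$ is smooth, then $\FC(i^*\zeta)=(i^\vee)_*\FC\zeta$.
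\end{quote}
By Corollary~\ref{cor:mixed} it applies to every smooth $\zeta$, which gives (3). By that corollary, \eqref{eq:box} and property (4), it also applies to $\zeta=\phi\boxtimes\psi$ and $i=\Delta$, which gives (5).

First, $\FC(g^*\zeta)=(g^\vee)_*\FC\zeta$ holds for \emph{every} endomorphism $g$ of $W$. It holds for invertible $g$ by property (1). Both sides are weakly continuous in $g$, because
\[\langle g^*\zeta,\mu_B\rangle=\zeta(-gB),\qquad\langle(g^\vee)_*\mu_A,\mu_B\rangle=\vol(g^\vee A+(-B))\]
are continuous in $g$, and the $\mu_B$ with $B\in\K^\infty(W)$ span $\Val^\infty(W)$.

Identify $W$ isometrically with $V\times\R^m$. Let $j\colon V\to W$ be the standard inclusion and $P=j^\vee$ the projection. For smooth $\phi$,
\[\phi\boxtimes\vol=j_*\phi,\qquad\phi\boxtimes\chi=P^*\phi .\]
It suffices to check this for $\phi=\mu_A$. There the two formulas follow from $\mu_A\boxtimes\mu_{tB}=\mu_{A\times tB}$, the first by letting $t\to0$, the second by dividing by $t^m\vol(B)$ and letting $t\to\infty$.

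Now take $g=iP$, so that $g^\vee=j\,i^\vee$. By property (4) and $\FC\chi=\vol$,
\[j_*\FC(i^*\zeta)=\FC(i^*\zeta\boxtimes\chi)=\FC(g^*\zeta)=j_*(i^\vee)_*\FC\zeta .\]
Since $P_*j_*$ is the identity on $\M(V)$ by \eqref{eq:push}, the statement follows.

\smallskip
\emph{Property} (7). Put $i=p^\vee$. For smooth $\phi$, properties (3) and (6) give
\[\langle\FC p^*u,\phi\rangle=\langle u,p_*\FC\phi\rangle=\langle u,\FC i^*\phi\rangle=\langle i_*\FC u,\phi\rangle.\qedhere\]
\end{proof}

\subsection{Comparison with Alesker's construction}

For a smooth $1$-homogeneous function $h$ on $V^*\setminus\{0\}$, put
\[\nu_h(K)=\int_{S^{n-1}}h\,dS_{n-1}(K,\cdot),\]
where $S_{n-1}(K,\cdot)$ is the surface area measure. We have $\nu_{h_A}=(\mu_A)_{n-1}=\frac d{dt}\big|_{t=0}\mu_{tA}$, and every $h$ is a linear combination of functions $h_A$ with $A\in\K^\infty(V)$. So by Corollary~\ref{cor:mixed} the $\nu_h$ are exactly the smooth valuations of degree $n-1$, and by \eqref{eq:push}
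\begin{equation}\label{eq:pushnu}
p_*\nu_h=\nu_{h\circ p^\vee}\qquad\text{for surjective }p.
\end{equation}
If $h$ is linear, then $\nu_h=0$. In the plane the converse follows from $\nu_h(K)=\int_0^{2\pi}(h+h'')\,h_K\,d\theta$.

Alesker's notion of smoothness agrees with \eqref{eq:smooth} by \cite[Theorem 5.2.1]{A:Manifolds}. We need three facts about $\FF$ from \cite[Sections 0.1 and 6]{A:Fourier}, all of which are also used in \cite{FW}.
\begin{itemize}
\item[(a)] $\FF$ is a continuous linear isomorphism that maps degree $k$ to degree $n-k$, and product to convolution.
\item[(b)] $\FF(i^*\phi)=(i^\vee)_*\FF\phi$ for smooth $\phi$ and injective $i$.
\item[(c)] In the plane, $\FF\nu_h=\mathbf i^{|m|}\nu_h$ if $h=e^{\mathbf im\theta}$ on the unit circle, $m\in\mathbb Z$.
\end{itemize}
The last one restates Alesker's planar formula. That formula replaces $h(\theta)=e^{\mathbf im\theta}$ by $h(\theta+\pi/2)$, with an extra minus sign when $m$ is odd and negative.

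\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $R=\FF\circ\FC^{-1}$. By (a), (b) and Theorem~\ref{thm:properties}, $R$ is a continuous, degree-preserving automorphism of the convolution algebra, and it commutes with pushforward by surjections. We show that $R=\id$.

Let $n=2$ and $f=(\xi_1\pm\mathbf i\xi_2)^me^{-\pi|\xi|^2}$ with $m\ge0$. Then $\widehat f=\mathbf i^mf$, so $\FC(\W_f)_1=\mathbf i^m(\W_f)_1$. By \eqref{eq:polar}, $(\W_f)_1$ is a positive multiple of $\nu_h$ with $h=e^{\pm\mathbf im\theta}$. By (c) and continuity, $R$ fixes every $\nu_h$ in the plane.

Let $n\ge2$ and write $R\nu_h=\nu_{\tilde h}$. Pushing forward to planes and using \eqref{eq:pushnu}, we see that $\tilde h-h$ is linear on every two-dimensional subspace. Hence it is linear, and $R\nu_h=\nu_h$. For $A\in\K^\infty(V)$, differentiating $\mu_{sA}*\mu_{tA}=\mu_{(s+t)A}$ at $s=0$ gives $\frac d{dt}\mu_{tA}=\nu_{h_A}*\mu_{tA}$. Therefore
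\[\mu_A=\sum_{k=0}^n\frac1{k!}\,\nu_{h_A}^{*k}.\]
So $R$ fixes $\mu_A$, and $R=\id$ by Corollary~\ref{cor:mixed}.

If $n\le1$, every valuation is the pushforward of a smooth valuation on the plane, so again $R=\id$.
\end{proof}

\subsection{Example: intrinsic volumes}

For $f(\xi)=e^{-\pi|\xi|^2}$, formula \eqref{eq:wills} is Hadwiger's integral \cite{Hadwiger} for the Wills functional $V_0+\dots+V_n$. Since $\widehat f=f$, this functional is fixed by $\FC$. Comparing degrees gives $\FC V_k=V_{n-k}$.

\end{document}
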